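\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}

\title[Even cycles in 3-coloured graphs: a short proof]
{A short proof of the \L{}uczak--Rahimi theorem\\ on even cycles in 3-edge-coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of \L{}uczak and Rahimi: if $\eps>0$, $N$ is large, and the edges of a graph with $N$ vertices and minimum degree at least $(7/8+\eps)N$ are coloured with three colours, then there is a monochromatic cycle of every even length between $4$ and $(1/2-\eps)N$.
\end{abstract}

\maketitle

\section{Introduction}

For graphs $G$ and $H$, the relation $G\to (H)_r$ means that the edges of $G$ cannot be coloured with $r$ colours without creating a monochromatic copy of $H$. Schelp~\cite{Schelp} proposed to study when, for a path or a cycle $H$, the complete graph in $K_N\to (H)_r$ may be replaced by any graph on $N$ vertices of large minimum degree. For two colours and long paths or even cycles the relevant degree is about $3N/4$ (see \cite{BLSSW,GS}).

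For three colours, Figaj and \L{}uczak~\cite{FL} showed that the Ramsey number of an even cycle $C_n$ is $(2+o(1))n$, and Benevides and Skokan~\cite{BS} proved that it equals $2n$ for large $n$. \L{}uczak and Rahimi obtained minimum degree results of this kind, first for odd cycles~\cite{LRodd} and then for even ones~\cite{LR}. The aim of this note is to give a short proof of the latter result, in the following form.

\begin{theorem}\label{thm:cycle}
For every $\eps>0$ there is $N_0$ such that each graph $G$ with $N\ge N_0$ vertices and $\delta(G)\ge (7/8+\eps)N$ satisfies $G\to (C_n)_3$ for all even $n$ with $4\le n\le (1/2-\eps)N$.
\end{theorem}

In~\cite{LR} the result is stated for $N=2(1+\eta)n$, $\delta(G)\ge (7/4+2\eta)n$, and also for $N=(2+\eta)n$, $\delta(G)\ge (7/4+4\eta)n$. Both versions follow from Theorem~\ref{thm:cycle} with $\eps=\eta/(8+8\eta)$. So does the version for matchings in monochromatic components \cite[Theorem~3]{LR}, since an even cycle has a perfect matching.

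By the method of \L{}uczak~\cite{L}, it suffices to find a large matching in a monochromatic component of the reduced graph. It is known that a fractional matching serves equally well (see, e.g.,~\cite{KLLP}), and we work with the dual notion. A \emph{cover} of a graph is a function $g$ from its vertices to $\{0,1,2\}$ such that $g(u)+g(v)\ge 2$ for every edge $uv$. Its \emph{weight} is the sum of its values. The heart of the matter is the following statement, which has no error terms.

\begin{theorem}\label{thm:cover}
Let $N$ be divisible by $8$, and let $G$ be a graph on $N$ vertices with $\delta(G)>7N/8$. For each colouring of the edges of $G$ with three colours, some monochromatic component has no cover of weight less than $N/2$.
\end{theorem}

The argument in~\cite{LR} rests on an approximate form of Tutte's Theorem, two further lemmas from~\cite{LRodd}, and a long case analysis. Our proof of Theorem~\ref{thm:cover} uses only Hall's Theorem. We replace components by \emph{blocks}, which are unions of components of one colour that have a cover of weight less than $N/2$. In Section~\ref{sec:two} we show that in a counterexample two large blocks of different colours cannot contain all the vertices. By Section~\ref{sec:three} this leaves a single configuration of three blocks. In Section~\ref{sec:proof} we exclude it by adding up the three covers and counting the vertices at which the sum equals one. The routine deduction of Theorem~\ref{thm:cycle} is given in Section~\ref{sec:reg}.

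Several ingredients come from earlier work. Fact~\ref{f:pair} and Lemma~\ref{l:pair} are variants of \cite[Lemmas~5 and~6]{LR}. The partition into seven sets in Lemma~\ref{l:three}, and statements similar to Claim~\ref{cl:one}, appear in \cite[Section~5]{LR}. Gir\~ao, Letzter and Sahasrabudhe~\cite{GLS} passed from two components with a large intersection to three much as we do in Lemma~\ref{l:three}. For bipartite host graphs, vertex covers of monochromatic components were used by DeBiasio and Krueger~\cite{DK}, whose treatment of components resembles our proof of Lemma~\ref{l:split}, and by Buci\'c, Letzter and Sudakov~\cite{BLS}, who also grouped small components together. For complete host graphs, a short proof of the three-colour result on matchings was given by Letzter~\cite{Le}.

\section{Basic tools}\label{sec:tools}

Until the end of Section~\ref{sec:proof}, $G=(V,E)$ is a counterexample to Theorem~\ref{thm:cover}, with edges coloured $1$, $2$ and $3$. We identify a monochromatic component with its vertex set, which may be a single vertex.

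In these sections \emph{all sizes and weights are measured in units of $N/8$}. Thus $|X|$ is the number of elements of $X$ divided by $N/8$, and the weight of a function $f$ is $w(f)=(8/N)\sum_v f(v)$. In these units $|V|=8$, and every monochromatic component has a cover of weight less than $4$. In particular, no monochromatic component contains a matching saturating a set of size $4$.

The degree condition says that, for each vertex $v$ and each $Y\subseteq V$, the neighbours of $v$ in $Y$ form a set of size greater than $|Y|-1$. We shall often use the following consequence without comment:
\[
\text{if $X\neq\emptyset$ and no edge joins $X$ to $Y$, then $|Y|<1$.}
\]

We call $(X,Y)$ an \emph{$i$-pair} if every edge of $G$ with one end in $X$ and the other in $Y$ has colour $i$. The sets $X$ and $Y$ may intersect.

\begin{fact}\label{f:pair}
Let $(X,Y)$ be an $i$-pair.
\begin{enumerate}
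\item[(i)] If $|Y|\ge 2$, then $X$ lies in one component of colour $i$. If also $|X|\ge 1$, then this component contains $Y$.
\item[(ii)] If $|X\cup Y|\ge 2$ and each of $X$, $Y$ lies in one component of colour~$i$, then so does $X\cup Y$.
\item[(iii)] If $|Y|\ge 2$, $I\subseteq X$ and $|I|\le 2$, then the neighbourhood of $I$ in $Y$ has size at least $|I|$.
\end{enumerate}
\end{fact}

\begin{proof}
Every vertex has a neighbour in each set of size at least $1$, and any two vertices have a common neighbour in each set of size at least $2$. This gives (i) and (ii). In (iii), the neighbourhood has size greater than $1$ if $I\neq\emptyset$, and it is all of $Y$ if $|I|\ge 1$.
\end{proof}

\begin{lemma}\label{l:pair}
There is no $i$-pair $(X,Y)$ such that $|X|,|Y|\ge 2$ and $|X\cup Y|\ge 4$.
\end{lemma}

\begin{proof}
Given such a pair, choose $X'\subseteq X$ of size $2$ with as few vertices in $Y$ as possible. Then $Y\setminus X'$ equals $Y$ or $(X\cup Y)\setminus X'$, so it has size at least $2$. By Fact~\ref{f:pair}(i),(iii) and Hall's Theorem, $X'$ can be matched into $Y\setminus X'$ within one component of colour $i$. This matching saturates a set of size $4$, a contradiction.
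\end{proof}

An \emph{$i$-block} is a union $V_i$ of components of colour $i$ such that the graph of colour $i$ on $V_i$ has a cover $g_i$ of weight less than $4$. Every component of colour $i$ is an $i$-block. So is every union of such components of total size less than $4$, since we may take $g_i\equiv 1$.

Whenever an $i$-block $V_i$ has been chosen, we fix such a cover $g_i$, put $g_i=0$ outside $V_i$, and write
\[
S_i=\{v\in V: g_i(v)=2\},\qquad Z_i=\{v\in V: g_i(v)=0\}.
\]
Since $2|S_i|\le w(g_i)=8+|S_i|-|Z_i|<4$, we have
\begin{equation}\label{e:size}
|S_i|<2\qquad\text{and}\qquad |Z_i|>4+|S_i|.
\end{equation}
No edge of colour $i$ leaves $V_i$, and so
\begin{equation}\label{e:cover}
g_i(u)+g_i(v)\ge 2\quad\text{for each edge $uv$ of colour $i$ which meets $V_i$.}
\end{equation}

\section{Two large blocks}\label{sec:two}

We first exclude the possibility that two large blocks of different colours contain all the vertices.

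\begin{lemma}\label{l:two}
If two blocks of different colours have size at least $4$ each, then their union is not $V$.
\end{lemma}

\begin{proof}
Suppose that $V=V_1\cup V_2$, where $V_i$ is an $i$-block and $|V_i|\ge 4$. By \eqref{e:cover}, the sets
\[
X=Z_1\cap (V_2\setminus S_2)\qquad\text{and}\qquad Y=Z_2\cap (V_1\setminus S_1)
\]
form a $3$-pair. Let $R=V\setminus (V_2\cup S_1)$. Each vertex outside $V_2$ belongs to $V_1\cap Z_2$, so $Z_1\setminus V_2\subseteq R\subseteq Y$. Hence $X\cup Y$ contains $Z_1\setminus S_2$ and, by symmetry, $Z_2\setminus S_1$. By \eqref{e:size}, the sizes of these two sets add up to more than $8$, so $|X\cup Y|>4$. By Lemma~\ref{l:pair} and symmetry, we may assume that $|X|<2$.

Let $Y'=V_2\setminus S_1$. By \eqref{e:cover}, and since no edge of colour $2$ leaves $V_2$, both $(Z_1\setminus V_2,Y')$ and $(Z_1\cap V_2,R)$ are $3$-pairs of disjoint sets. As $|Y'|>2$, Lemma~\ref{l:pair} gives $|Z_1\setminus V_2|<2$. Thus $|Z_1\cap V_2|>2$, and the same lemma gives $|R|<2$. Consequently, $|Y'|=8-|S_1|-|R|>4$.

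The set $Z_1\setminus S_2=X\cup (Z_1\setminus V_2)$ has size greater than $2$, so we can choose $X'\subseteq Z_1\setminus V_2$ such that $K=X\cup X'$ has size exactly $2$. Since $X\subseteq K$ and $Y\cup Y'=V\setminus S_1$, we have
\[
|Y\setminus K|>2,\qquad |Y'\setminus K|>2,\qquad |(Y\cup Y')\setminus K|>4.
\]
Moreover, $(X,Y\setminus K)$, $(X',Y'\setminus K)$ and $(X,X')$ are $3$-pairs, the last one because $X'\subseteq Y$. By Fact~\ref{f:pair}(i),(ii), $K$ lies in one component of colour $3$.

It remains to match $K$ into $V\setminus K$ in colour $3$. For subsets of $X$ and for subsets of $X'$, Hall's condition holds by Fact~\ref{f:pair}(iii). Any other subset of $K$ contains some $x\in X$ and some $x'\in X'$. The neighbours of these two vertices in colour $3$ include all of $(Y\cup Y')\setminus K$ except a set of size less than $2$, and hence a subset of $V\setminus K$ of size greater than $2=|K|$. So the matching exists. It saturates a set of size $4$, a contradiction.
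\end{proof}

\section{Three blocks with a large intersection}\label{sec:three}

We say that colour $i$ is \emph{split} if $V$ can be partitioned into two $i$-blocks, one of which may be empty.

\begin{lemma}\label{l:split}
At least two colours are split.
\end{lemma}

\begin{proof}
Suppose that colours $2$ and $3$ are not split. Then all their components have size at most $4$, because the complement of a larger component is a block. We consider two cases.

\medskip
{\em Case 1.} Some component $V_1$ of colour $1$ has size greater than $6$.
\smallskip

Let $T=V_1\cap Z_1$ and $W=V\setminus S_1\supseteq T$. By \eqref{e:size} and \eqref{e:cover}, $|T|>2$, $|W|>6$, and no edge of colour $1$ joins $T$ to $W$. The neighbourhood in $W$ of a vertex of $T$ has size greater than $5$, so some component $C$ of colour $2$ or $3$, say $2$, satisfies $|W\cap C|>2$. Also $|W\setminus C|>2$. Since $(T\cap C,W\setminus C)$ and $(T\setminus C,W\cap C)$ are $3$-pairs, Fact~\ref{f:pair}(i),(ii) shows that $T$ lies in one component $C'$ of colour $3$. But then $(T,W\setminus C')$ is a $2$-pair of disjoint sets of size greater than $2$, contrary to Lemma~\ref{l:pair}.

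\medskip
{\em Case 2.} All components of colour $1$ have size at most $6$.
\smallskip

Some union of these components has size between $2$ and $6$. Hence there is a partition $V=X\cup Y$ with $|X|\ge 4$ and $|Y|\ge 2$ such that no edge of colour $1$ joins $X$ to $Y$. If $C$ is a component of colour $i\in\{2,3\}$, then $(Y\setminus C,X\cap C)$ and $(Y\cap C,X\setminus C)$ are $(5-i)$-pairs.

We first find a component $C$ of colour $2$ or $3$ with
\begin{equation}\label{e:C}
|X\cap C|\ge 2\qquad\text{and}\qquad |Y\cap C|\ge 1.
\end{equation}
If $|X|\ge 5$, then one of the two such components through a vertex of $Y$ satisfies the first inequality. Otherwise $|Y|>3$, and one of the two such components through a vertex of $X$ satisfies the second. If $C$ satisfies only the first inequality, then $|Y\setminus C|>1$, and if it satisfies only the second, then $|X\setminus C|>2$. In either case Fact~\ref{f:pair}(i) yields a component of the other colour which satisfies both.

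So let \eqref{e:C} hold, where $C$ has colour $2$, say. By Lemma~\ref{l:pair} we have $|Y\setminus C|<2$, and so $|X\setminus C|=8-|C|-|Y\setminus C|>2$. By Fact~\ref{f:pair}(i), the set $U=(Y\cap C)\cup (X\setminus C)$ lies in one component of colour $3$. Hence $|V\setminus U|\ge 4\ge |C|$, which means that $|Y\setminus C|\ge |Y\cap C|\ge 1$. By Fact~\ref{f:pair}(i) again, $V\setminus U=(Y\setminus C)\cup (X\cap C)$ lies in one component of colour $3$ as well. Thus colour $3$ is split, a contradiction.
\end{proof}

From now on $\{i,j,k\}=\{1,2,3\}$. Given an $i$-block $V_i$ for each colour~$i$, we put
\[
A=V_1\cap V_2\cap V_3,\qquad A_i=V\setminus (V_j\cup V_k),\qquad B_i=(V_j\cap V_k)\setminus V_i.
\]
If $V=V_1\cup V_2\cup V_3$, then these seven sets partition $V$.

\begin{lemma}\label{l:three}
The blocks can be chosen so that $V=V_1\cup V_2\cup V_3$ and, for $i=1,2,3$, we have $|A_i|+|B_i|<2$ and $|B_i|<1$.
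\end{lemma}

\begin{proof}
By Lemma~\ref{l:split} we may assume that, for $i=1,2$, both $V_i$ and $V\setminus V_i$ are $i$-blocks. Replacing one or both of $V_1$, $V_2$ by their complements, we can arrange that $M=V_1\cap V_2$ and $A_3=V\setminus (V_1\cup V_2)$ satisfy
\[
|M|+|A_3|\ge 4\qquad\text{and}\qquad |M|\ge |A_3|.
\]
Then $|M|\ge 2$, and $A_3\neq\emptyset$ by Lemma~\ref{l:two}. Since $(A_3,M)$ is a $3$-pair, $A_3$ lies in one component $V_3$ of colour $3$. Thus $V=V_1\cup V_2\cup V_3$.

No edge of any colour can join $A_i$ to $B_i$. Hence
\begin{equation}\label{e:AB}
\text{one of $A_i$, $B_i$ is empty, or both have size less than $1$.}
\end{equation}
For $i=3$ this shows that $A=M\setminus B_3$ has size at least $2$: either $B_3=\emptyset$, or $|A|\ge 4-|A_3|-|B_3|>2$. As $(A_i,A)$ is an $i$-pair, Lemma~\ref{l:pair} now gives $|A_i|<2$ for each $i$. Let $p_i=|A_i|+|B_i|$. By \eqref{e:AB}, if $A_i\neq\emptyset$, then $p_i<2$ and $|B_i|<1$. In particular $p_3<2$, and it remains to show that $A_1$ and $A_2$ are non-empty.

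Let, say, $p_1\ge p_2$. Then $2(|A|+p_1)\ge |A|+8-p_3>8$. So $|V_2\cap V_3|=|A|+p_1>4$, and $A_1\neq\emptyset$ by Lemma~\ref{l:two}. Therefore $p_1<2$ and $|V_1\cap V_3|=8-p_1-p_3>4$, so $A_2\neq\emptyset$ by the same lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:proof}

Take the blocks given by Lemma~\ref{l:three} and let $g=g_1+g_2+g_3$, so that $w(g)<12$. We shall get a contradiction by showing that $g\ge 1$ everywhere and that $g\ge 2$ on more than half of $V$. Put
\[
F_i=V_j\cap V_k=A\cup B_i,\qquad C_i=A_i\setminus S_i,\qquad D_i=F_i\cap Z_i,
\]
and note that $B_i\subseteq D_i$. By Lemma~\ref{l:three},
\[
|F_i|\ge |A|>2\qquad\text{and}\qquad |F_i\cup A_i|>4.
\]
Since $(A_i,F_i)$ is an $i$-pair and $A_i\subseteq V_i$, it follows from \eqref{e:cover} that
\begin{equation}\label{e:non}
\text{no edge joins $C_i$ to $D_i$, or $A_i\cap Z_i$ to $F_i\setminus S_i$.}
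\end{equation}

\begin{claim}\label{cl:one}
For each $i$ we have $|C_i|<1$ and $A_i\cap Z_i=\emptyset$.
\end{claim}

\begin{proof}
Suppose that $D_i=\emptyset$. As $w(g_i)<4<|F_i\cup A_i|$, the set $F_i\cup A_i$ has more vertices in $Z_i$ than in $S_i$, and so $|A_i\cap Z_i|>|F_i\cap S_i|$. In particular $A_i\cap Z_i$ is non-empty, and so is $F_i\setminus S_i$, because $|S_i|<2$. By \eqref{e:non} both these sets have size less than $1$. But then $|F_i\cap S_i|>1>|A_i\cap Z_i|$, a contradiction.

Thus $D_i\neq\emptyset$, and \eqref{e:non} gives $|C_i|<1$. If $A_i\cap Z_i\neq\emptyset$, then also $|F_i\setminus S_i|<1$. Hence $|S_i|>|F_i\cup A_i|-2>2$, contrary to \eqref{e:size}.
\end{proof}

\begin{claim}\label{cl:two}
We have $g(v)\ge 1$ for every $v\in V$.
\end{claim}

\begin{proof}
Let $g(v)=0$. By Claim~\ref{cl:one}, $v$ belongs to no $A_i$, so we may assume that $v\in V_1\cap V_2$. Let $W=V\setminus (S_1\cup S_2)$. By \eqref{e:cover}, all edges from $v$ to $W$ have colour $3$. The neighbourhood of $v$ in $W$ has size greater than $|W|-1>3>|S_3|$, so \eqref{e:cover} forces $v\notin V_3$. Therefore $v$ has no neighbour in $W\cap V_3$, and $|W\cap V_3|<1$.

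The function $2-g_1-g_2$ is at most $0$ outside $W$ and, by Claim~\ref{cl:one}, at most $1$ on $A_1\cup A_2$. Since $V\setminus V_3=A_1\cup A_2\cup B_3$, we arrive at the contradiction
\[
8<w(2-g_1-g_2)\le 2|W\cap V_3|+2|B_3|+|A_1|+|A_2|<8.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:three}
One of the sets $C_1$, $C_2$, $C_3$ is empty.
\end{claim}

\begin{proof}
For $v\in A$, the value $3-g(v)$ is at most the number of indices $i$ with $v\in D_i$. Every other vertex lies in some $A_i\cap S_i$, where $3-g=1$, or in some $C_i\cup B_i\subseteq C_i\cup D_i$, where $3-g\le 2$ by Claim~\ref{cl:two}. Hence
\[
12<w(3-g)\le |V\setminus A|+\sum_{i}|C_i|+\sum_{i}|D_i|<6+3+\sum_{i}|D_i|.
\]
So $|D_i|>1$ for some $i$, and then $C_i=\emptyset$ by \eqref{e:non}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $L=\{v\in V: g(v)=1\}$. By Claim~\ref{cl:two} we have $12>w(g)\ge 16-|L|$, that is, $|L|>4$. The sets $L_i=\{v\in L: g_i(v)=1\}$ partition $L$, and we may assume that $|L_1|\ge |L_2|\ge |L_3|$. Then $|L_1|>1$, and $L_2\neq\emptyset$ because $|L_1|\le w(g_1)<4$.

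If $u\in L_i$ and $v\in L\cap D_i$, then $\{u,v\}$ meets all three blocks, while the values of each of $g_1$, $g_2$, $g_3$ at $u$ and $v$ add up to at most $1$. So, by \eqref{e:cover}, no edge joins $L_i$ to $L\cap D_i$. It follows that $L\cap D_1=\emptyset$ and $|L\cap D_2|<1$.

Finally, $L\cap A_i\subseteq C_i$ for each $i$, and $D_1\cup D_2$ contains $B_1$, $B_2$ and $L\cap A$. Consequently,
\[
L\subseteq C_1\cup C_2\cup C_3\cup B_3\cup (L\cap D_2).
\]
Each of these five sets has size less than $1$, and by Claim~\ref{cl:three} one of them is empty. Thus $|L|<4$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycle}}\label{sec:reg}

In this section sizes and weights have their usual meaning. A pair $(U,W)$ of disjoint vertex sets is \emph{$\gamma$-regular} if, for all $X\subseteq U$ and $Y\subseteq W$ with $|X|\ge\gamma |U|$ and $|Y|\ge\gamma |W|$, the edge densities of $(X,Y)$ and $(U,W)$ differ by at most $\gamma$. We need two standard results, on which~\cite{LR} relies as well. The first is the coloured version of Szemer\'edi's Regularity Lemma (see~\cite{KS}).

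\begin{lemma}\label{l:reg}
For every $\gamma>0$ there is $t_0$ such that each $3$-edge-coloured graph on $N\ge t_0$ vertices has $t$ disjoint vertex sets of equal size (clusters), where $1/\gamma\le t\le t_0$, which contain all but at most $\gamma N$ vertices, and such that all but at most $\gamma t^2$ pairs of clusters are $\gamma$-regular in every colour. \qed
\end{lemma}

The second turns matchings into cycles (see \cite{L,FL}, and \cite[Lemma~16]{BLS} for a version with explicit constants).

\begin{lemma}\label{l:luczak}
For all $d,\alpha>0$ there is $\gamma>0$ such that the following holds for every $t$ and all large enough $m$. Let $F$ be a connected graph whose vertices are at most $t$ disjoint $m$-element sets of vertices of a graph $H$, and each of whose edges is a $\gamma$-regular pair of density at least $d$ in $H$. If $F$ has a matching with $q$ edges, then $H$ contains a cycle of every even length between $4$ and $2(1-\alpha)qm$. \qed
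\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $d=\eps/10$, let $\gamma>0$ be small in terms of $\eps$, with $12\sqrt\gamma\le\eps/2$ in particular, and let $N$ be large. Apply Lemma~\ref{l:reg} to a $3$-edge-colouring of $G$, obtaining $t$ clusters of size $m\le\gamma N$. At most $2\sqrt\gamma\, t$ clusters belong to more than $\sqrt\gamma\, t$ irregular pairs. Discard them, and at most seven others, so that the number $s$ of remaining clusters is divisible by $8$. Then $sm\ge (1-10\sqrt\gamma)N$.

Define a graph $\Gamma$ on the remaining clusters by joining two of them if they form a pair which is $\gamma$-regular in every colour and has density at least $d$ in some colour; give the edge one such colour. Averaging the degrees in $G$ over the vertices of a cluster $U$ of $\Gamma$, we get
\[
(7/8+\eps)N\le m\deg_\Gamma(U)+(3d+12\sqrt\gamma)N.
\]
Hence $\delta(\Gamma)>7N/(8m)\ge 7s/8$. By Theorem~\ref{thm:cover}, some monochromatic component $F$ of $\Gamma$ has no cover of weight less than $s/2$.

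In each cluster $U$ of $F$ choose two disjoint sets $U'$, $U''$ of size $\lfloor m/2\rfloor$. Consider the bipartite graph on these sets which has the edges $U'W''$ and $W'U''$ for each edge $UW$ of $F$. If $Q$ is a vertex cover of this graph, then $U\mapsto |Q\cap\{U',U''\}|$ is a cover of $F$ of weight $|Q|$. So, by K\"onig's Theorem, the bipartite graph has a matching with $s/2$ edges.

Adding the edges $U'W'$ and $U''W''$ for each edge $UW$ of $F$, we obtain a connected graph. All its edges are $3\gamma$-regular pairs of density at least $d/2$ in the colour of $F$. Lemma~\ref{l:luczak}, applied with $d/2$ and $\alpha=\eps/2$, gives cycles of this colour of all even lengths from $4$ up to
\[
(1-\eps/2)\,s\lfloor m/2\rfloor\ge (1/2-\eps)N.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLSSW} F.~S.~Benevides, T.~\L{}uczak, A.~Scott, J.~Skokan, M.~White,
\emph{Monochromatic cycles in 2-coloured graphs},
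Combin. Probab. Comput. \textbf{21} (2012), 57--87.

\bibitem{BS} F.~S.~Benevides, J.~Skokan,
\emph{The 3-colored Ramsey number of even cycles},
J. Combin. Theory Ser. B \textbf{99} (2009), 690--708.

\bibitem{BLS} M.~Buci\'c, S.~Letzter, B.~Sudakov,
\emph{Three colour bipartite Ramsey number of cycles and paths},
J. Graph Theory \textbf{92} (2019); arXiv:1803.03689.

\bibitem{DK} L.~DeBiasio, R.~A.~Krueger,
\emph{Long monochromatic paths and cycles in 2-colored bipartite graphs},
arXiv:1806.05119.

\bibitem{FL} A.~Figaj, T.~\L{}uczak,
\emph{The Ramsey number for a triple of long even cycles},
J. Combin. Theory Ser. B \textbf{97} (2007), 584--596.

\bibitem{GLS} A.~Gir\~ao, S.~Letzter, J.~Sahasrabudhe,
\emph{Partitioning a graph into monochromatic connected subgraphs},
arXiv:1708.01284.

\bibitem{GS} A.~Gy\'arf\'as, G.~N.~S\'ark\"ozy,
\emph{Star versus two stripes Ramsey numbers and a conjecture of Schelp},
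Combin. Probab. Comput. \textbf{21} (2012), 179--186.

\bibitem{KS} J.~Koml\'os, M.~Simonovits,
\emph{Szemer\'edi's Regularity Lemma and its applications in graph theory},
in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2, Bolyai Soc. Math. Stud. \textbf{2}, 1996, 295--352.

\bibitem{KLLP} D.~Kor\'andi, R.~Lang, S.~Letzter, A.~Pokrovskiy,
\emph{Minimum degree conditions for monochromatic cycle partitioning},
arXiv:1902.05882.

\bibitem{Le} S.~Letzter,
\emph{An improvement on \L{}uczak's connected matchings method},
arXiv:2009.03119.

\bibitem{L} T.~\L{}uczak,
\emph{$R(C_n,C_n,C_n)\le (4+o(1))n$},
J. Combin. Theory Ser. B \textbf{75} (1999), 174--187.

\bibitem{LRodd} T.~\L{}uczak, Z.~Rahimi,
\emph{On Schelp's problem for three odd long cycles},
J. Combin. Theory Ser. B \textbf{143} (2020), 1--15.

\bibitem{LR} T.~\L{}uczak, Z.~Rahimi,
\emph{Long monochromatic even cycles in 3-edge-coloured graphs of large minimum degree},
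arXiv:2001.00643.

\bibitem{Schelp} R.~H.~Schelp,
\emph{Some Ramsey--Tur\'an type problems and related questions},
Discrete Math. \textbf{312} (2012), 2158--2161.

\end{thebibliography}

\end{document}
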